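# Roll the Dice, Ask Once: Polylogarithmic Distortion from a Single Value Query

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voting mechanism that sees only rankings may elect an alternative whose social welfare is far from optimal. Amanatidis, Birmpas, Filos-Ratsikas and Voudouris proposed to reduce this loss, known as *distortion*, by asking each agent for a few of her values. For deterministic mechanisms and $m$ alternatives, the best distortion with a constant number $k$ of queries per agent is $\Theta(m^{1/k})$, and constant distortion takes $\Theta(\log m)$ queries. We show that randomization gives exponential improvements. A *single* query per agent suffices for distortion $O(\log^2 m)$, without any normalization of the values. The same mechanism is within a factor $1+\varepsilon$ of optimal whenever the optimal welfare is at least $C_\varepsilon\log^2 m$ times the largest individual value. For any constant number of queries, this threshold is tight, and the distortion is $\Omega(\log m/\log\log m)$. Finally, the average number of queries per agent that a randomized mechanism needs for constant distortion is $(\log\log m)^{1+o(1)}$.

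## 1 Introduction

Collective decisions are usually based on rankings, which are easy to report but do not show how strong a preference is. Procaccia and Rosenschein [2006] measured the resulting loss by the *distortion*, the worst-case ratio between the optimal social welfare and the welfare of the elected alternative. With rankings alone this ratio is large. Even for normalized values and randomized rules, the best bound is $\Theta(\sqrt m)$ [Boutilier et al., 2015; Ebadian et al., 2022].

Amanatidis et al. [2021] asked how much cardinal information is needed to do better. In their model, a mechanism receives the rankings and may then query some of the values behind them. The deterministic case is now well understood. One query per agent gives distortion $\Theta(m)$, and a constant number $k$ gives $\Theta(m^{1/k})$ [Amanatidis et al., 2024; Ebadian and Shah, 2025]. Constant distortion takes $\Theta(\log m)$ queries [Caragiannis and Fehrs, 2024; Amanatidis et al., 2026]. Thus, no fixed number of deterministic queries avoids a polynomial loss.

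The same authors also asked what can be gained by choosing the queries at random. This question was recently settled for one-sided matching [Amanatidis et al., 2026]. For voting, to our knowledge, no subpolynomial distortion bound was known for any constant number of queries. We prove a polylogarithmic bound with one query.

### 1.1 Our Contributions

**Query model.** We use the two query types of Amanatidis et al. [2021]. A *value query* reveals one agent's value for one alternative. A *comparison query* reveals whether she values one alternative at least $d$ times as much as another, for a number $d$ chosen by the mechanism.

**Results and techniques.** In Section 3 we present our main result, a mechanism that asks every agent one value query and has distortion $O(\log^2 m)$. Only its queries are random, and the winner is a deterministic function of the transcript. The mechanism also estimates the welfare of *all* alternatives at once. Let $\rho$ be the optimal welfare divided by the largest individual value. If $\rho\ge C_\varepsilon\log^2 m$, the mechanism is within a factor $1+\varepsilon$ of optimal.

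One answer gives an upper bound on the alternatives ranked just below the queried one, and a lower bound on those ranked just above it. We add these bounds to an optimistic and a pessimistic score, respectively. Positions in a ranking are measured by a distribution that favors alternatives whose two scores have drifted apart. This keeps the optimistic score from getting far ahead of the pessimistic one, whichever position is queried. We are therefore free to choose the position at random.

In Section 4 we obtain constant distortion with $(\log\log m)^{1+o(1)}$ queries per agent *on average*. Deterministic mechanisms need $\Omega(\log m)$ queries even in this measure.

In Section 5 we prove lower bounds for arbitrary adaptive randomized mechanisms. Table 1 summarizes the results. Two gaps remain, which we discuss in Section 6.

| Quantity | Upper bound | Lower bound |
|---|---|---|
| Distortion with $k\ge 1$ queries per agent | $O(\log^2 m)$ [Thm. 1] | $\Omega\big(\frac{\log m}{2^k\log\log m}\big)$ [Thm. 4] |
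| Size of $\rho$ at which $O(1)$ queries give a constant ratio | $O(\log^2 m)$ [Cor. 1] | $\Omega(\log^2 m)$ [Thm. 4] |
| Average queries per agent for constant distortion | $(\log\log m)^{1+o(1)}$ [Thm. 3] | $\Omega(\log\log m)$ [Thm. 5] |

*Table 1: Our results for randomized mechanisms. All upper bounds hold for unrestricted values.*

### 1.2 Related Work

Anshelevich et al. [2021] survey the distortion literature. Caragiannis and Fehrs [2024] were the first to analyze randomized mechanisms with value queries. They obtained worst-case distortion $O(\log m)$ with $O(\log m)$ queries per agent. They also designed one-query mechanisms for values drawn independently from a known distribution. We make no distributional assumption.

The closest work is that of Amanatidis et al. [2026]. Their deterministic voting mechanism has distortion $1+\varepsilon$ with $O(\log m)$ queries per agent. It keeps two scores per alternative, uses weights derived from them to guide its searches, and is analyzed through a potential function. Our one-query mechanism shares this architecture. What is new is that a single answer can keep the potential under control, so the searches can be replaced by one random probe. For matching, they show that the best randomized one-query distortion is $\Theta(\log n/\log\log n)$. That algorithm commits greedily to agent–item pairs, a step that has no counterpart in voting.

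Bhaskar et al. [2018] approach distortion $1$ in large electorates using threshold approvals, in which each agent reports on all alternatives. Mandal et al. [2020] count all communicated bits, whereas rankings are free in our model.

We use exponential weights [Freund and Schapire, 1997], with a clipping argument for the unknown scale as in Cutkosky [2019]. Section 4 combines reweighting in the style of Clarkson [1995] with a variant of stable lotteries [Cheng et al., 2020]; see Charikar et al. [2025] for a related variant. Stability was previously applied to distortion by Ebadian et al. [2022] and Ebadian and Shah [2025].

## 2 The Model

There are $n$ agents and a set $A$ of $m\ge2$ alternatives. Agent $i$ has a value $v_{ia}\ge0$ for each $a\in A$. She reports a strict ranking $\succ_i$ such that $a\succ_i b$ implies $v_{ia}\ge v_{ib}$. We write
$$\mathrm{SW}(a)=\sum_i v_{ia},\qquad \mathrm{OPT}=\max_a \mathrm{SW}(a),\qquad v_i^*=\max_a v_{ia},\qquad v^*=\max_i v_i^*.$$
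We assume $v^*>0$ and let $\rho=\mathrm{OPT}/v^*\ge1$. Grouping the agents by their favorite alternative shows that
$$\sum_i v_i^*\le m\cdot\mathrm{OPT}.\tag{1}$$
Values are unrestricted unless stated otherwise. They are *unit-sum* if $\sum_a v_{ia}=1$ for every $i$, and *unit-range* if $v_i^*=1$ for every $i$.

**Definition 1.** A *randomized mechanism* receives the rankings, makes queries that may depend on earlier answers and on its random choices, and elects an alternative $w$. Its *distortion* is the supremum of $\mathrm{OPT}/\mathbb E[\mathrm{SW}(w)]$ over all instances with $m$ alternatives. It makes *$k$ queries per agent* if no agent is asked more than $k$ queries in any execution.

## 3 Polylogarithmic Distortion via One Random Query

Fix $\delta\in(0,1/10]$ and let
$$c=\frac1{1-3\delta},\qquad L=\Big\lceil\frac4\delta\ln\frac m\delta\Big\rceil+1 .$$
Set $x_0=0$ and $x_\ell=e^{-\delta(L-\ell)}$ for $\ell\in[L]$. The *cells* $C_\ell=[x_{\ell-1},x_\ell)$ partition $[0,1)$, and we put $C_0=\emptyset$. Their lengths satisfy $|C_\ell|\le e^\delta|C_{\ell-1}|$ for $\ell\ge2$. Since $x_1\le(\delta/m)^4$ and $L\le 2m/\delta^2$, we also have
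$$2x_1m\le \frac{\delta}{mL}.\tag{2}$$

Our mechanism, *Random Quantile Voting*, visits the agents in any fixed order. It maintains an optimistic score $U(a)$, a pessimistic score $P(a)$, and the largest answer $M$ received so far. All of these start at $0$.

> **Mechanism $\delta$-RQV.** For $i=1,\dots,n$:
>
> 1. Let $p$ be the distribution on $A$ with $p(a)\propto\exp\big(\delta\,(U(a)-cP(a))/M\big)$. If $M=0$, let $p$ be uniform.
> 2. Partition $[0,1)$ into half-open intervals $I_a$ of length $p(a)$, arranged in the order $\succ_i$ with the favorite on the left. Let $\theta(a,\ell)=|I_a\cap C_\ell|/p(a)$.
> 3. Draw $\ell\in[L]$ uniformly. Ask agent $i$ for her value $y$ for the alternative whose interval contains $x_{\ell-1}$.
> 4. For every $a$, add $y\,\theta(a,\ell)$ to $U(a)$ and $y\,\theta(a,\ell-1)$ to $P(a)$. Replace $M$ by $\max\{M,y\}$.
>
> If $\max_aP(a)\ge M$, elect an alternative that maximizes $P$. Otherwise, elect an alternative for which the answer $M$ was given.

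The mechanism performs $O(nm)$ arithmetic operations and exponentiations. Its analysis rests on two lemmas. The first relates the scores to the true values.

**Lemma 1.** *Let $\Delta U,\Delta P\in[0,v^*]$ be the amounts that agent $i$ adds to the scores of $a$. Then $\Delta P\le v_{ia}$ always. Conditioned on the history before her turn,*
$$\mathbb E[\Delta P]\le \frac{v_{ia}}L\le\mathbb E[\Delta U].$$

*Proof.* If $\theta(a,\ell)>0$, then $I_a$ contains a point that is at least $x_{\ell-1}$. So $a$ is ranked weakly below the queried alternative, and $y\ge v_{ia}$. If $\theta(a,\ell-1)>0$, then $I_a$ contains a point smaller than $x_{\ell-1}$, and so $y\le v_{ia}$. The claims follow because $\ell$ is uniform and $\sum_{\ell\in[L]}\theta(a,\ell)=1$. ∎

The second lemma holds for every outcome of the random choices.

**Lemma 2.** *At the end of the execution, every alternative $a$ satisfies*
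$$U(a)\le cP(a)+\frac M\delta\ln(2m)+\frac{\delta\cdot\mathrm{OPT}}{mL}.$$

*Proof.* Let $g=U-cP$, and define the potential
$$\Phi(g,M)=\frac M\delta\ln\Big(\frac1m\sum_a e^{\delta g(a)/M}\Big).$$
When $M=0$ we have $g=0$, and we set $\Phi=0$. For $M>0$, the potential is non-decreasing in each $g(a)$, and adding a constant to $g$ adds that constant to $\Phi$. By the power mean inequality, it is non-increasing in $M$.

Suppose that the turn of agent $i$ changes $(g,M)$ to $(g',M')$. We claim that
$$\Phi(g',M')-\Phi(g,M)\le M'-M+2x_1v_i^*.\tag{3}$$
If $M=0$, this holds because $g'\le y=M'$. Otherwise, let $\tilde y=\min\{y,M\}$ and $u=\delta\tilde y/M\in[0,\delta]$. Since $y-\tilde y=M'-M$,
$$g'(a)\le g(a)+\tilde y\,\big(\theta(a,\ell)-c\,\theta(a,\ell-1)\big)+M'-M.$$
Hence the left side of (3) is at most $M'-M+(M/\delta)\ln Z$, where
$$Z=\sum_a p(a)\,e^{u\theta(a,\ell)-cu\theta(a,\ell-1)}.$$
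Each exponent is a convex combination of $u$, $-cu$ and $0$. Using convexity and $\sum_ap(a)\theta(a,j)=|C_j|$, we obtain
$$Z\le1+|C_\ell|\,(e^u-1)-|C_{\ell-1}|\,(1-e^{-cu}).$$
If $\ell\ge2$, then $Z\le1$, because $|C_\ell|\le e^\delta|C_{\ell-1}|$ and
$$e^\delta(e^u-1)\le ue^{2\delta}\le\frac u{1-2\delta}=\frac{cu}{1+c\delta}\le\frac{cu}{1+cu}\le1-e^{-cu}.$$
If $\ell=1$, then $Z\le1+2x_1u$, and so $(M/\delta)\ln Z\le2x_1\tilde y\le2x_1v_i^*$. This proves (3).

Summing (3) over the agents and applying (1) and (2), the final potential is at most $M+\delta\,\mathrm{OPT}/(mL)$. The lemma follows from $g(a)\le\Phi+(M/\delta)\ln m$ and $\delta\le\ln2$. ∎

**Theorem 1.** *The mechanism $\delta$-RQV makes one value query per agent and has distortion $O(\delta^{-2}\log^2(m/\delta))$. For any fixed $\delta$, this is $O(\log^2m)$.*

*Proof.* By Lemma 1, $P(a)\le\mathrm{SW}(a)$ for every $a$. Therefore the winner always satisfies $\mathrm{SW}(w)\ge\max\{M,\max_aP(a)\}$. For an optimal alternative $z$, Lemmas 1 and 2 give
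$$\frac{\mathrm{OPT}}L\le\mathbb E[U(z)]\le\Big(c+\frac{\ln(2m)}\delta\Big)\,\mathbb E[\mathrm{SW}(w)]+\frac{\delta\cdot\mathrm{OPT}}L .$$
So the distortion is at most $\frac{L}{1-\delta}\big(c+\frac{\ln(2m)}\delta\big)$. ∎

Next, we show that $L\cdot P(a)$ estimates the welfare of every alternative $a$.

**Theorem 2.** *Let $\gamma\in(0,1)$ and $\Gamma=(L/\delta)\,v^*\ln(2m/\gamma)$. With probability at least $1-\gamma$, all alternatives $a$ satisfy*
$$(1-4\delta)\,\mathrm{SW}(a)-\frac{\delta\cdot\mathrm{OPT}}m-2\Gamma\;\le\;L\cdot P(a)\;\le\;(1+\delta)\,\mathrm{SW}(a)+\Gamma,$$
*and the winner satisfies $\mathrm{SW}(w)\ge(1-6\delta)\,\mathrm{OPT}-3\Gamma$.*

*Proof.* For $x\in[0,1]$ we have $e^{\delta x}\le1+\delta(1+\delta)x$ and $e^{-\delta x}\le1-\delta(1-\delta)x$. Applying Lemma 1 to one agent at a time yields
$$\mathbb E\,e^{\delta P(a)/v^*}\le e^{\delta(1+\delta)\mathrm{SW}(a)/(Lv^*)},\qquad \mathbb E\,e^{-\delta U(a)/v^*}\le e^{-\delta(1-\delta)\mathrm{SW}(a)/(Lv^*)}.$$
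By Markov's inequality and a union bound over $2m$ events, with probability at least $1-\gamma$ every $a$ satisfies
$$L\cdot P(a)\le(1+\delta)\,\mathrm{SW}(a)+\Gamma,\qquad L\cdot U(a)\ge(1-\delta)\,\mathrm{SW}(a)-\Gamma.$$
The second inequality and Lemma 2 give the lower estimate, since $M\le v^*$ and $(1-\delta)/c\ge1-4\delta$.

In particular, $L\max_aP(a)\ge(1-5\delta)\mathrm{OPT}-2\Gamma$. If $w$ maximizes $P$, the upper estimate for $w$ gives the claimed welfare. Otherwise $L\max_aP(a)<Lv^*\le\Gamma$, and the claimed bound is negative. ∎

**Corollary 1.** *There is an absolute constant $C$ such that, for every $\varepsilon\in(0,1]$, the mechanism $(\varepsilon/20)$-RQV satisfies $\mathrm{OPT}\le(1+\varepsilon)\,\mathbb E[\mathrm{SW}(w)]$ whenever $\rho\ge C\varepsilon^{-3}\log^2(m/\varepsilon)$.*

*Proof.* Take $\gamma=\delta=\varepsilon/20$. For large $C$ we have $3\Gamma\le\delta\,\mathrm{OPT}$. Hence $\mathbb E[\mathrm{SW}(w)]\ge(1-\delta)(1-7\delta)\,\mathrm{OPT}\ge\mathrm{OPT}/(1+\varepsilon)$. ∎

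For unit-sum and unit-range values, $\rho\ge n/m$. The corollary therefore covers every sufficiently large normalized election.

### 3.1 Implementing RQV with a Comparison Query

For unit-range values, one yes/no answer per agent is enough.

**Corollary 2.** *For unit-range values, one comparison query per agent suffices for the guarantees of Theorem 2 and Corollary 1. It also suffices for distortion $O(\log^2m)$.*

*Proof.* In step 3, draw $d\in(0,1]$ uniformly and ask whether the selected alternative is worth at least $d$ times the agent's favorite. Let $y=1$ if so, and $y=0$ otherwise. Given $\ell$, the expectation of $y$ is the true value, and $y\le v_i^*=1$. So Lemma 2 and the expectation bounds of Lemma 1 still hold, with increments in $[0,1]$. The proof of Theorem 2 uses nothing else.

For the last claim, run this mechanism with probability $1/2$. Otherwise elect the favorite of agent $1$, whose welfare is at least $1$. With $\delta=1/10$ and $\gamma=1/2$, the expected welfare is at least $\frac12+\frac14\max\{0,\frac25\mathrm{OPT}-3\Gamma\}$, where $\Gamma=O(\log^2m)$. ∎

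## 4 Constant Distortion with Few Queries on Average

By Corollary 1, only instances with $\rho=O(\log^2m)$ require further queries. On these instances RQV handles the small values, and the large ones span only $O(\log\log m)$ powers of two.

**Theorem 3.** *There is a randomized mechanism with constant distortion that always makes $O\big(n\log\log m\,(\log\log\log m)^2\big)$ value queries in total.*

We represent the large values by tokens. A *token* $t=(i,u_t)$ has weight $u_t>0$, inherits the ranking of agent $i$, and *approves* $a$ if $v_{ia}\ge u_t$. For a set $S$ of tokens, let $H_S(a)$ be the total weight of those that approve $a$. The *known weight* of $a$ counts only the tokens that some answer has shown to approve $a$ or an alternative ranked below $a$. For a distribution $\mu$ on $A$, let $F_t(a)$ be the probability of the alternatives that $t$ ranks weakly above $a$.

**Lemma 3.** *For any positive numbers $(q_t)_{t\in S}$, there is a distribution $\mu$ such that every alternative $a$ satisfies*
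$$\sum_{t:\,F_t(a)\le q_t}u_t\le2\sum_tu_tq_t.$$

*Proof.* The function $\phi(\mu,a)=\sum_tu_t\max\{0,2-F_t(a)/q_t\}$ is continuous in $\mu$ and is at least the left side. By Kakutani's theorem, some $\mu$ is supported on the maximizers of $\phi(\mu,\cdot)$. For this $\mu$,
$$\max_a\phi(\mu,a)=\sum_a\mu(a)\phi(\mu,a)\le\sum_tu_t\int_0^\infty\max\{0,2-x/q_t\}\,dx=2\sum_tu_tq_t.$$
The inequality holds because each token contributes a right-endpoint Riemann sum of a non-increasing function. ∎

> **Procedure Filter$(S,V,J)$.** Give every token a multiplier $\omega_t=1$. Repeat $J$ times:
>
> 1. Let $W=\sum_t\omega_t$ and $q_t=V\omega_t/(u_tW)$. Choose $\mu$ by Lemma 3.
> 2. For each token with $q_t\le1$, query its highest-ranked alternative $b$ with $F_t(b)\ge q_t$. Call the token *positive* if it approves $b$.
> 3. If the multipliers of the positive tokens sum to at least $W/10$, stop and report *success*. Otherwise, double these multipliers.
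>
> Return the set $S'$ of tokens that were positive at least $J/2$ times.

**Lemma 4.** *Filter makes at most $J|S|$ queries. If it reports success, some alternative has known weight at least $V/10$. Otherwise $|S'|\le0.8^J|S|$, and $H_{S'}(a)\ge H_S(a)-4V$ for every $a$.*

*Proof.* The query bound is immediate. A positive token is known to approve a set of probability at least $q_t$. Upon success, the average known weight under $\mu$ is therefore at least $\sum_{t\text{ positive}}u_tq_t\ge V/10$.

Otherwise, $W$ grows by a factor of at most $1.1$ per round. Each token of $S'$ ends with $\omega_t\ge2^{J/2}$, so $|S'|\le(1.1/\sqrt2)^J|S|\le0.8^J|S|$.

Now fix $a$. A token that approves $a$ and has $F_t(a)>q_t$ is queried weakly above $a$, so it is positive. By Lemma 3, the non-positive tokens that approve $a$ weigh at most $2\sum_tu_tq_t=2V$ in each round. A discarded token is non-positive in more than $J/2$ rounds. Hence the discarded tokens that approve $a$ weigh at most $4V$. ∎

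*Proof of Theorem 3.* We may assume that $m$ is large. By Theorem 2 with $\delta=1/10$ and $\gamma=1/2$, there is a power of two $\Lambda=\Theta(\log^2m)$ such that RQV obtains expected welfare at least $\mathrm{OPT}/10$ whenever $\rho\ge\Lambda$.

The mechanism queries all favorites to learn $v^*$, and sets $\tau=v^*/(2\Lambda)$. It then runs one of the following, each with probability $1/3$:

1. RQV on the true values;
2. RQV on the truncated values $\min\{v_{ia},\tau\}$;
3. the token procedure described below.

Let $z$ be optimal. If $\rho\ge\Lambda$, the first option obtains at least $\mathrm{OPT}/10$ in expectation. If the truncated welfare of $z$ is at least $\mathrm{OPT}/2\ge\Lambda\tau$, the second obtains at least $\mathrm{OPT}/20$. To analyze the welfare of the third, we assume that neither condition holds.

Create a token $(i,u)$ for every agent $i$ and every $u\in\{\tau,2\tau,4\tau,\dots,v^*\}$. The resulting set $S$ has size $O(n\log\log m)$. The tokens of agent $i$ that approve $a$ weigh between $\max\{0,v_{ia}-\tau\}$ and $2v_{ia}$ in total. Consequently,
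$$H_S(z)\ge\mathrm{OPT}/2,\qquad H_S(a)\le2\,\mathrm{SW}(a)<2\Lambda v^*\quad\text{for all }a.\tag{4}$$

Let $J_2=\lceil\log_{1.25}\log_2m\rceil$ and $J_1=\lceil\log_{1.25}J_2\rceil$. To *test* a number $V$, run Filter on $S$ with $J_1$ rounds, and then on the returned tokens with $J_2$ rounds. Finally, find the approved set of each remaining token by binary search. If Filter reports success, the test stops early. By Lemma 4, the number of queries in a test is at most
$$|S|\,\big(J_1+0.8^{J_1}J_2+0.8^{J_2}\cdot O(\log m)\big)=O(|S|J_1).$$

The test *passes* if some alternative then has known weight at least $V/10$. It passes whenever $H_S(z)\ge9V$, since the two filters remove at most $8V$ from the weight of $z$. The number $v^*$ passes thanks to the initial queries, and $32\Lambda v^*$ fails by (4).

We bisect the list $v^*,2v^*,\dots,32\Lambda v^*$, keeping a lower end that passed and an upper end that failed. After $O(\log\log\Lambda)$ tests we have a number $V$ that passed while $2V$ failed. Then $H_S(z)<18V$, so some alternative has known weight at least $\mathrm{OPT}/360$. We elect an alternative of maximum known weight. By (4), its welfare is at least $\mathrm{OPT}/720$.

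On every instance, the total number of queries is $O(|S|J_1\log\log\Lambda)$, as claimed. ∎

## 5 Lower Bounds

Both of our lower bounds hide one good alternative in a random instance. We compare the execution of the mechanism on this *planted* instance with its execution on a *null* instance, in which nothing is hidden. Since the instance is random, we may fix the random choices of the mechanism when making this comparison.

### 5.1 Mechanisms with $k$ Queries per Agent

**Theorem 4.** *The following statements hold even for unit-sum or unit-range values.*

*(a) Every randomized mechanism that makes $k$ value queries per agent has distortion $\Omega\big(\frac{\log m}{2^k\log\log m}\big)$.*

*(b) For all constants $k$ and $D\ge1$, there is a constant $c'>0$ with the following property. For all large $m$, every such mechanism has $\mathrm{OPT}>D\cdot\mathbb E[\mathrm{SW}(w)]$ on some instance with $\rho\ge c'\log^2m$.*

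*Proof.* Let $n=\lfloor m^{1/6}\rfloor$. Take $B=\lceil\ln^2n\rceil$ for (a), and $B=\lceil100D\rceil$ for (b). Define
$$T=\Big\lfloor\frac{\log_Bn}4\Big\rfloor,\qquad s=\frac{T^2}{24\cdot2^k},\qquad\kappa=\frac s{BT}.$$
We may assume that $m$ is large and that $2^k\le T$. Indeed, (a) is trivial otherwise, and in (b) the number $k$ is constant.

*Rankings.* There are $n^4$ *public* alternatives, and each agent has a *private pool* of $n^4+1$ further alternatives. The remaining alternatives have value $0$ for everyone. Independently for every agent $i$ and public alternative $a$, draw a class $f_i(a)\in[T]\cup\{\infty\}$ with
$$\Pr[f_i(a)\le j]=\kappa B^j/n\qquad\text{for }j\in[T].$$
Agent $i$ ranks her pool first, then the public alternatives by increasing class, and then everything else. We reveal all classes to the mechanism.

*Values.* The values of agent $i$ depend on a hidden *level* in $\{0,\dots,T\}$. She has value $1$ for the public alternatives whose class is at most her level. If there are $\alpha$ of these, she has value $1$ for the last $\alpha$ alternatives of her pool and value $2$ for the rest of it. All her other values are $0$.

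Every agent has largest value $2$ and total value $2(n^4+1)$, so a common rescaling gives either normalization. Moreover, each value is a monotone function of the level that takes at most two values. A value query can thus be simulated by one question of the form "is your level at least $j$?".

*Levels.* The null levels $t_i$ are independent, with $\Pr[t_i\ge j]=B^{-j}$ for $0\le j\le T$. To obtain the planted instance, pick a public alternative $z$ uniformly at random. Agent $i$ receives level $t_i^z=t_i+1$ if $f_i(z)=t_i+1$, and level $t_i^z=t_i$ otherwise.

Let $r=6\ln n/\ln\ln n$ for (a), and $r=12s/B$ for (b). The following claims about the planted instance are proved in the appendix.

**Claim 1.** *With probability at least $1/2$, we have $\mathrm{SW}(z)\ge s/4$ and $\mathrm{SW}(a)\le r$ for all $a\ne z$.*

**Claim 2.** *The mechanism elects $z$ with probability at most $5\cdot2^{-T}$.*

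Conditioned on the event of Claim 1, the expectation of $\mathrm{SW}(w)/\mathrm{OPT}$ is at most $4r/s+10\cdot2^{-T}$. The same bound therefore holds for some fixed instance in that event.

In (a), both $r$ and $T$ are $\Theta(\log m/\log\log m)$, so the bound is $O(2^k/T)$. In (b), the bound is $48/B+o(1)<1/D$, and the instance has $\rho\ge s/8=\Omega(\log^2m)$. ∎

**Corollary 3.** *A randomized mechanism with constant distortion must make at least $(1-o(1))\log_2\log m$ value queries per agent.*

### 5.2 The Total Number of Queries

Deterministic mechanisms need $\Omega(n\log m)$ queries in total for constant distortion. This follows from a layered instance like those of Amanatidis et al. [2021] and Caragiannis and Fehrs [2024].

Let the $n=R^J$ agents be the leaves of a complete $R$-ary tree, and let the alternatives be the nodes at heights $1,\dots,J-1$. Each agent ranks her ancestors first, from the bottom up. She answers $R^{-j}$ for her ancestor at height $j$, and $0$ for non-ancestors. With fewer than $n(J-2)/2$ queries, there are two nodes about which most of their leaves were not asked. One of these nodes is not elected. Multiplying its unqueried values by $R$ gives it welfare at least $R/2$, while the winner has welfare $1$.

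For randomized mechanisms, Theorem 3 is optimal up to lower-order factors.

**Theorem 5.** *For every constant $D$, a randomized mechanism with distortion at most $D$ makes $\Omega(n\log\log m)$ value queries in expectation on some instances with arbitrarily large $m$.*

*Proof.* Fix an integer $R>45D$ and let $\beta=R^{-2}$. Let $J\to\infty$. For $j\in[J]$, set $h_j=R^j$ and $s_j=20Rh_j$, and let $n=s_J^{10}$. At *scale* $j$ there are $n^{3h_j}$ alternatives, each labeled by an independent uniformly random set of $s_j$ agents. Thus $J=\Theta(\log\log m)$.

Each scale has a hidden set $Q_j$ of $\sqrt n$ agents. An agent ranks the alternatives that contain her first, by increasing scale. Her value for such an alternative of scale $j$ is $R/s_j$ if she is in $Q_j$, and $1/s_j$ otherwise. Her other values are $0$. These values respect her ranking because $R/s_{j+1}=1/s_j$.

In the null instance, the sets $Q_j$ are independent and uniform. For the planted instance, choose a uniform scale $j$ and a uniform alternative $z$ of that scale, and condition on $z\subseteq Q_j$. Then $\mathrm{SW}(z)=R$.

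Any other alternative, say of scale $j'$, is independent of $Q_{j'}$. It contains at least $20h_{j'}$ members of $Q_{j'}$ with probability at most $(s_{j'}/\sqrt n)^{20h_{j'}}\le n^{-8h_{j'}}$. So with probability $1-o(1)$, all alternatives other than $z$ have welfare at most $2$.

Suppose that the mechanism makes at most $\beta^2nJ$ queries in expectation on each of these instances. Write $h=h_j$ and $s=s_j$. Call a transcript *short* if it has at most $\beta n$ queries at scale $j$. By Markov's inequality, the null transcript is short with probability at least $1-\beta$.

Given a short transcript $\sigma$, let $Y$ be the set of agents found to be in $Q_j$. For a set $x$ of $s$ agents, define
$$G_\sigma(x)=\mathbf 1\big[|x\cap Y|\le h\big]\cdot\frac{\Pr_{\rm null}[x\subseteq Q_j\mid\sigma]}{\Pr_{\rm null}[x\subseteq Q_j]}.$$
By Bayes' rule, planting $z$ multiplies the probability of $\sigma$ by at least $G_\sigma(z)$. When the indicator is $1$, the numerator is at most $(2/\sqrt n)^{s-h}$ and the denominator is at least $(2\sqrt n)^{-s}$. Hence $G_\sigma\le4^sn^{h/2}\le n^h$ for large $J$.

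The average of $G_\sigma$ over all $s$-sets is the probability that a uniform $s$-subset of $Q_j$ meets $Y$ in at most $h$ agents. By Markov's inequality, this is at least $1-20R|Y|/\sqrt n$.

The function $G_\sigma$ depends only on which agents were found inside and outside $Q_j$, so there are at most $3^n$ such functions per scale. By Hoeffding's inequality, averaging over the $n^{3h}$ actual alternatives loses at most $\beta$ for all of them, except with probability $J3^ne^{-2\beta^2n^2}=o(1)$. Omitting the elected alternative loses at most another $n^{-2h}\le\beta$.

Finally, each of the first $\beta n$ queries at scale $j$ finds a new member of $Q_j$ with null probability at most $2/\sqrt n$. So $\mathbb E_{\rm null}\big[|Y|\cdot\mathbf 1[\sigma\text{ is short}]\big]\le2\beta\sqrt n$. Summing over short transcripts,
$$\Pr_{\rm planted}[w\ne z]\ge1-3\beta-40R\beta-o(1)\ge1-\frac{42}R-o(1).$$
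Therefore $\mathbb E[\mathrm{SW}(w)/\mathrm{OPT}]\le44/R+o(1)<1/D$, a contradiction. ∎

## 6 Conclusions and Directions for Future Research

Randomizing the queries reduces the one-query distortion of voting from $\Theta(m)$ to $\log^{\Theta(1)}m$. One query is nearly as good as full information once $\rho$ reaches order $\log^2m$, and no constant number of queries lowers the order of this threshold.

Two questions remain open. The best distortion with a constant number of queries lies between $\log m/\log\log m$ and $\log^2m$. Also, the mechanism of Theorem 3 may ask a small fraction of the agents many queries. If every agent has the same budget, the number of queries needed for constant distortion is only known to lie between $\log\log m$ and $\log m$. We expect the lower bounds to be closer to the truth.

**One-Query Conjecture.** *One randomized value query per agent suffices for distortion $\log^{1+o(1)}m$.*

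**Uniform-Budget Conjecture.** *A randomized mechanism can achieve constant distortion while asking each agent at most $(\log\log m)^{O(1)}$ value queries.*

Finally, RQV chooses each query using the answers of earlier agents. It would be interesting to determine what is possible when all agents must be queried simultaneously.

## Appendix A: Missing Proofs from Subsection 5.1

We use the following Chernoff bound. A sum of independent indicators with mean at most $\nu$ reaches $x\ge\nu$ with probability at most $(e\nu/x)^x$. Recall that $B^T\le n^{1/4}$.

### Proof of Claim 1

For $j\in[T]$, we have $\kappa B^j/(2n)\le\Pr[f_i(z)=j]\le\kappa B^j/n$. Given $f_i(z)=j$, agent $i$ has value $1$ for $z$ exactly when $t_i\ge j-1$, which has probability $B^{1-j}$. So she has value $1$ for $z$ with probability between $s/(2n)$ and $s/n$, independently of the other agents. Since $s\ge T/24\to\infty$, we have $\mathrm{SW}(z)\ge s/4$ with probability $1-o(1)$.

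Given $z$, the variables $B^{t_i^z}$ are independent and lie in $[1,n^{1/4}]$. An agent's level is raised with probability at most $s/n$, so each variable has mean at most $T+1+n^{1/4}s/n\le T+2$. By Hoeffding's inequality, $\sum_iB^{t_i^z}\le2nT$ with probability $1-o(1)$.

Condition on such levels. They are independent of the classes of any public alternative $a\ne z$. Hence $\mathrm{SW}(a)$ is a sum of independent indicators with mean at most $2\kappa T=2s/B$, and
$$\Pr[\mathrm{SW}(a)\ge r]\le\Big(\frac{2es}{Br}\Big)^r.$$
In (a) this is at most $r^{-r}$. In (b) it is at most $2^{-r}$, with $r=\Theta(\log^2n)$. Both are at most $n^{-5}$ for large $n$, so a union bound covers all public alternatives. Every non-public alternative has welfare at most $2\le r$. ∎

### Proof of Claim 2

For a vector $\lambda\in\{0,\dots,T\}^n$ and a public alternative $a$, let
$$X_\lambda(a)=|\{i:f_i(a)\le\lambda_i\}|.$$
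Call $\lambda$ *light* if $\sum_iB^{\lambda_i}\le2^{k+1}n$.

*Step 1: a property of the classes.* For a fixed light $\lambda$, the mean of $X_\lambda(a)$ is at most $2^{k+1}\kappa=T/(12B)$. Hence $\Pr[X_\lambda(a)\ge T]\le(4B)^{-T}$, independently for different $a$. Apply Hoeffding's inequality and a union bound over $\lambda$. Except with probability $(T+1)^ne^{-2n^2}\le n^{-1/2}$, the classes satisfy
$$\frac{|\{a:X_\lambda(a)\ge T\}|}{n^4}\le(4B)^{-T}+\frac1n\qquad\text{for every light }\lambda.\tag{5}$$
Fix such classes, and fix the random choices of the mechanism. At any time, the answers confine the level of agent $i$ to an interval $[\lambda_i,\lambda_i']$. A partial transcript occurs exactly when all levels lie in its intervals.

*Step 2: the null execution.* Let $b_i$ be the number of queries still available for agent $i$, and let $\Psi=\sum_i2^{b_i}B^{\lambda_i}$. Initially $\Psi=2^kn$.

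A question about a level $j>\lambda_i$ is answered positively with conditional probability at most $B^{\lambda_i-j}$. Thus a question at most doubles $B^{\lambda_i}$ in expectation, while it halves $2^{b_i}$. So $\Psi$ is a supermartingale with at most $nk$ steps, each of size at most $2^kn^{1/4}$. By Azuma's inequality, the final vector $\lambda$ is light except with probability $e^{-\sqrt n/(2k)}\le1/n$.

Let $\mathcal E_a$ be the event that $X_\lambda(a)$ reaches $T$ during the execution or that $a$ is elected. Since $X_\lambda(a)$ never decreases, (5) gives
$$\frac1{n^4}\sum_{a\text{ public}}\Pr_{\rm null}[\mathcal E_a]\le(4B)^{-T}+\frac3n.\tag{6}$$

*Step 3: the planted execution.* Fix $z$. We have $\Pr[t_i^z\ge j]=\Pr[t_i\ge j]$ for all $j\ne f_i(z)$, while at $j=f_i(z)$ the probability is multiplied by $B$. So planting can increase the probability of the interval $[\lambda_i,\lambda_i']$ only if $\lambda_i=f_i(z)$. In that case, its null probability is at least $B^{-\lambda_i}/2$ and its planted probability is at most $B^{1-\lambda_i}$. The levels are independent in both instances. Planting therefore multiplies the probability of a partial transcript by at most $(2B)^{X_\lambda(z)}$.

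Stop the execution when $X_\lambda(z)$ first reaches $T$, or at its end if this never happens. The stopped transcript determines $\mathcal E_z$. It has $X_\lambda(z)\le T$, because each query raises this count by at most one. Hence the planted probability of $\mathcal E_z$ is at most $(2B)^T\Pr_{\rm null}[\mathcal E_z]$.

Now average over $z$, using (6) and $(2B)^T\le\sqrt n$. Including the probability that (5) fails, the mechanism elects $z$ with probability at most $2^{-T}+4/\sqrt n\le5\cdot2^{-T}$. ∎
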